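\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Id}{\textup{Id}}
\DeclareMathOperator{\Ot}{O}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\title[The fundamental group is almost never audible]{The fundamental group of a spherical space form is inaudible in almost every odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
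Colantonio and Lauret found isospectral spherical space forms with non-isomorphic fundamental groups in the dimensions congruent to $15$ modulo $16$. We show that such manifolds exist in almost every odd dimension, and in families of any prescribed size. For strong isospectrality we determine the dimensions exactly: examples exist in dimension $2N-1$ if and only if $N$ is divisible by $8$ or by the square of an odd prime. We also classify the isospectralities of irreducible space forms of Type~I, and prove that the fundamental group can be heard in dimension $7$.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of the Laplace--Beltrami operator of a closed Riemannian manifold, listed with multiplicities, form its \emph{spectrum}. Manifolds with equal spectra are \emph{isospectral}, and a property that isospectral manifolds must share is \emph{audible}. Manifolds are \emph{strongly isospectral} if every natural elliptic operator, such as the Hodge Laplacian on forms of any degree, has the same spectrum on both.

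We study these notions within the class of \emph{spherical space forms}, the quotients of a unit sphere by a finite orthogonal group $G$ acting freely. Here $G$ is the fundamental group. In even dimensions $|G|\leq2$, so we only consider quotients $S^{2N-1}/G$. We say that \emph{the fundamental group is audible in dimension $2N-1$} if any two isospectral spherical space forms of this dimension have isomorphic fundamental groups.

The groups that occur are sorted in \cite{Wolf-book} into Types I--VI. Those of Type~I are the metacyclic groups $\Gamma_d(m,n,r)$ recalled in Subsection~\ref{subsec:typeI}. Ikeda proved that the fundamental group is audible when $N$ is prime (\cite[Thm.~I]{IkedaI}, \cite[Thm.~3.1]{IkedaII}). He also constructed non-isometric isospectral lens spaces \cite{Ikeda-lens}, and proved in \cite{Ikeda83} that irreducible space forms with the same non-cyclic fundamental group of Type~I are isospectral. (A space form is \emph{irreducible} if $G$ acts irreducibly on $\mathbb R^{2N}$.) The latter manifolds are strongly isospectral by Gilkey \cite{Gilkey}, and Wolf \cite{Wolf01} treated the other types. Colantonio \cite{Colantonio} recently gave isospectral pairs with non-cyclic fundamental group that are not strongly isospectral. In each of these constructions the fundamental groups are isomorphic. To our knowledge, the only known examples with different groups come from the following result.

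\begin{theorem}[Colantonio and Lauret {\cite[Thm.~4.4]{CL}}]\label{thm:CL}
Let $\Gamma_d(m,2d,r_1)$ and $\Gamma_d(m,2d,r_2)$ be non-cyclic fixed point free groups with $r_1r_2\equiv-1\pmod m$. For every $k\geq1$, they are the fundamental groups of two strongly isospectral spherical space forms of dimension $2dk-1$.
\end{theorem}

The two groups can be non-isomorphic only if $d\geq8$ is a power of $2$, and this does happen for $(m,d,r_1,r_2)=(85,8,2,42)$; see \cite[Rem.~4.5]{CL}. Hence the fundamental group is not audible when $8\mid N$, which accounts for one eighth of the odd dimensions. Our first main theorem shows that it is almost never audible.

\begin{theorem}\label{thm:density}
Fix $\kappa\geq2$. For all but $O_\kappa(X/\log\log X)$ of the positive integers $N\leq X$, there are infinitely many families of $\kappa$ mutually isospectral spherical space forms of dimension $2N-1$ with pairwise non-isomorphic fundamental groups.
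\end{theorem}

Exceptions cannot be avoided, since every prime $N$ is one. For strong isospectrality we give a complete answer, with no restriction on the type of the groups.

\begin{theorem}\label{thm:strong}
There exist strongly isospectral spherical space forms of dimension $2N-1$ with non-isomorphic fundamental groups if and only if $N$ is divisible by $8$ or by the square of an odd prime.
\end{theorem}

These integers $N$ have density $1-7/\pi^2\approx0.29$. Thus most of the dimensions in Theorem~\ref{thm:density} are out of reach of any construction based on Sunada's method on the sphere. The first one that we obtain of this kind is $29$.

It was asked in \cite[Question~5.4]{CL} whether Theorem~\ref{thm:CL} accounts for all isospectral pairs with non-isomorphic fundamental groups. By the results above it does not. It does, however, for irreducible space forms of Type~I, which is where the computer search in \cite{CL} took place.

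\begin{theorem}\label{thm:irreducible}
Let $M_1$ and $M_2$ be spherical space forms of the same dimension, with $M_1$ irreducible and $\pi_1(M_1)$ non-cyclic of Type~I. The following are equivalent:
\begin{enumerate}
\item $M_1$ and $M_2$ are isospectral;
\item $M_1$ and $M_2$ are strongly isospectral;
\item either $\pi_1(M_1)\simeq\pi_1(M_2)$, or one can write $\pi_1(M_i)\simeq\Gamma_d(m,2d,r_i)$ for $i=1,2$, with $r_1r_2\equiv-1\pmod m$.
\end{enumerate}
\end{theorem}

The two smallest dimensions left undecided in \cite{CL} are $7$ and $11$. We settle the first, and reduce the second to a single kind of group.

\begin{theorem}\label{thm:small}
The fundamental group is audible in dimension $7$. If $p$ is an odd prime and two isospectral spherical space forms of dimension $4p-1$ have non-isomorphic fundamental groups, then both groups are of Type~I with $d=p$.
\end{theorem}

Combining Theorems~\ref{thm:strong} and \ref{thm:small} with Ikeda's result for prime $N$ gives the next statement, whose first part answers \cite[Question~5.3]{CL}.

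\begin{corollary}
The smallest dimension congruent to $1$ modulo $4$ in which the fundamental group is not audible is $17$. The smallest of all such dimensions is $11$ or $15$, and it is $15$ for strong isospectrality.
\end{corollary}

We have not been able to decide the remaining case in dimension $11$, nor to determine the exact set of exceptions in Theorem~\ref{thm:density}.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:audible} shows that the type is audible and identifies the one invariant of the group that the spectrum may miss; it contains the proofs of Theorems~\ref{thm:irreducible} and \ref{thm:small} and of the necessity in Theorem~\ref{thm:strong}. The examples, which give the sufficiency and Theorem~\ref{thm:density}, are built in Section~\ref{sec:examples}. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $\xi_e=\exp(2\pi\mathrm i/e)$ and $\Z_e=\Z/e\Z$. For a prime $\ell$, we denote by $|G|_\ell$ the largest power of $\ell$ dividing $|G|$, and by $\Lambda[\ell]$ the Sylow $\ell$-subgroup of a finite abelian group $\Lambda$. If $\Lambda\subset\Z_e^\times$ is a subgroup, then $\pm\Lambda$ is the group generated by $\Lambda$ and $-1$.

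\subsection{Spherical space forms}

Let $G\subset\Ot(2N)$ be a finite group acting freely on $S^{2N-1}$. Abstract groups admitting such an action are called \emph{fixed point free}. By \cite[Prop.~2.1, Thm.~2.2]{IkedaI}, the spectrum of $S^{2N-1}/G$ determines, and is determined by, the rational function
\begin{equation}\label{eq:F}
F_G(z)=\frac{1-z^2}{|G|}\sum_{g\in G}\frac1{\det(\Id-zg)}.
\end{equation}
The dimension and the volume are audible, hence so are $N$ and $|G|$. Let $F_G^{(e)}(z)$ be the sum of $\det(\Id-zg)^{-1}$ over the elements $g\in G$ of order $e$, and let $\nu_G(e)=F_G^{(e)}(0)$ be the number of these elements. The next fact is due to Ikeda \cite{IkedaII}.

\begin{lemma}\label{lem:levels}
If $S^{2N-1}/G_1$ and $S^{2N-1}/G_2$ are isospectral, then $F_{G_1}^{(e)}=F_{G_2}^{(e)}$ and $\nu_{G_1}(e)=\nu_{G_2}(e)$ for all $e$. In particular, if $Z_i=\{g\in G_i:g^e=\Id\}$ is a subgroup for $i=1,2$, then $S^{2N-1}/Z_1$ and $S^{2N-1}/Z_2$ are isospectral.
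\end{lemma}

\begin{proof}
Since the action is free, the eigenvalues of an element of order $e$ are primitive $e$-th roots of unity. So $F_G^{(e)}$ has poles only at those points and vanishes at infinity. It is therefore recovered from the partial fraction expansion of $|G|F_G(z)/(1-z^2)$.
\end{proof}

Two finite subgroups of $\Ot(2N)$ are \emph{almost conjugate} if some bijection between them preserves characteristic polynomials.

\begin{theorem}[{\cite[Prop.~III.1]{Pesce}, \cite[Cor.~2.13]{Wolf01}}]\label{thm:Pesce}
The space forms $S^{2N-1}/G_1$ and $S^{2N-1}/G_2$ are strongly isospectral if and only if $G_1$ and $G_2$ are almost conjugate.
\end{theorem}

\subsection{Type I groups}\label{subsec:typeI}

We follow \cite[\S5.3--5.5]{Wolf-book}. In a fixed point free group, the Sylow subgroups of odd order are cyclic. The group is of \emph{Type~I} if the Sylow $2$-subgroups are cyclic too. It then has the form
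\[
\Gamma_d(m,n,r)=\langle A,B: A^m=B^n=1,\ BAB^{-1}=A^r\rangle,
\]
where $\gcd((r-1)n,m)=1$ and the order $d$ of $r$ in $\Z_m^\times$ divides $n$. This group has order $mn$, with $m$ odd. It is fixed point free precisely when each prime factor of $d$ divides $n/d$, which we always assume. Replacing $B$ by another generator of $\langle B\rangle$, we can replace $r$ by any generator of $\langle r\rangle\subset\Z_m^\times$.

For $k$ prime to $m$ and $l$ prime to $n$, the matrices
\begin{equation}\label{eq:rep}
\pi_{k,l}(A)=\diag\big(\xi_m^{k},\xi_m^{kr},\dots,\xi_m^{kr^{d-1}}\big),
\qquad
\pi_{k,l}(B)=\begin{pmatrix}0&\Id_{d-1}\\ \xi_{n/d}^{l}&0\end{pmatrix}
\end{equation}
define a unitary representation. Let $\rho_{k,l}$ be the underlying real representation, of degree $2d$. If $mn\geq3$, then each $\rho_{k,l}$ is irreducible, and the orthogonal representations giving free actions on spheres are, up to equivalence, exactly the direct sums of the $\rho_{k,l}$. In particular $d\mid N$, with equality exactly for irreducible space forms.

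The subgroup $Z=\langle AB^d\rangle$ is normal and cyclic of order $mn/d$. Each Sylow $p$-subgroup of $\Gamma_d(m,n,r)$ is cyclic and contains the normal subgroup $Z[p]$. It follows that
\begin{equation}\label{eq:Z}
Z=\{g\in\Gamma_d(m,n,r): g^{mn/d}=1\}.
\end{equation}
Every prime factor $p$ of $mn$ divides $mn/d$, so $\Gamma_d(m,n,r)$ has a unique subgroup of order $p$. It lies in $\langle A\rangle$ if $p\mid m$, and in the central subgroup $\langle B^d\rangle$ if $p\mid n$.

\subsection{The other types}

We use the classification \cite[Thms.~6.1.11, 6.3.1]{Wolf-book} in the following form.

\begin{theorem}\label{thm:types}
Let $G$ be a fixed point free group not of Type~I. Then $G$ has a subgroup $H=\Gamma_d(m,n,r)$ of odd order such that one of the following holds.
\begin{itemize}
\item Type III: $G=Q_8\rtimes H$, where $3\mid n$, $A$ acts trivially on the quaternion group $Q_8$, and $B$ acts by an automorphism of order $3$.
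\item Types II, IV, V, VI: $G=H\rtimes K$, where $\gcd(|H|,|K|)=1$ and $[K,K]$ centralizes $H$. The group $K$ is, respectively, generalized quaternion; the generalized binary octahedral group of order $16\cdot3^v$, whose commutator subgroup is a non-trivial product $Q_8\rtimes\Z_{3^v}$; the group $\SL_2(\F_5)$; a fixed group of order $240$ with commutator subgroup $\SL_2(\F_5)$.
\end{itemize}
\end{theorem}

To obtain this form from Wolf's presentations in Types II and IV, take for $K$ the subgroup generated by his generators other than $A,B$, together with the $2$-part, respectively the $3$-part, of $B$. His condition $r^{k-1}\equiv1\pmod m$ then shows that $[K,K]$ centralizes $H$.

Notice that $K$ is determined by the type and by $|G|$. The quotient $K/[K,K]$ is $\Z_2^2$ in Type~II and has order at most $2$ in Types IV--VI. In Type~I we put $H=G$.

\section{Audible properties}\label{sec:audible}

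Throughout this section, $S^{2N-1}/G_1$ and $S^{2N-1}/G_2$ are isospectral spherical space forms.

\subsection{Hearing the type}

For Type~I, the next result is part of \cite[Thm.~1.7]{CL}.

\begin{proposition}\label{prop:type}
The groups $G_1$ and $G_2$ have the same type.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:levels}, it suffices to read the type of $G$ from $\nu_G$. Type~I is characterized by $\nu_G(|G|_2)>0$. In Types I--IV there is at most one subgroup of order $5$, whereas $\SL_2(\F_5)$ has six. So $\nu_G(5)>4$ characterizes Types V and VI, and these have $|G|_2=8$ and $16$ respectively.

In Type~II the elements of odd order form the subgroup $H$, so there are $|G|/|G|_2$ of them. In Types III and IV, a Hall subgroup of order $|G|/|G|_2$ does not centralize the normal subgroup $Q_8$. It is therefore not normal, and there are more than $|G|/|G|_2$ elements of odd order. Finally, $|G|_2=8$ in Type III and $|G|_2=16$ in Type IV.
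\end{proof}

\subsection{Hearing the group, up to one invariant}

Given a fixed point free group $G$, let $\PP$ be the set of odd primes dividing $|H|$, with $3$ removed in Type~III. This set depends only on the type and on $|G|$, so it is common to $G_1$ and $G_2$.

For $p\in\PP$, the unique subgroup $C_p\subset H$ of order $p$ is normal in $G$. As the Sylow $p$-subgroups are cyclic, it is the only subgroup of order $p$ in $G$. Hence
\[
C=\prod_{p\in\PP}C_p=\{g\in G:g^c=1\},\qquad c=\prod_{p\in\PP}p,
\]
is a cyclic normal subgroup. Conjugation on $C$ defines a homomorphism
\[
\chi=(\chi_p)_{p\in\PP}\colon G\longrightarrow\Aut(C)=\Z_c^\times=\prod_{p\in\PP}\Z_p^\times.
\]
Its image $\Lambda(G)$ is an isomorphism invariant of $G$. (Invariants of this kind also appear in Allcock's classification \cite{Allcock}.) We abbreviate $\Lambda_i=\Lambda(G_i)$. The \emph{support} of $g\in G$ is the set $\{p\in\PP:\chi_p(g)\neq1\}$.

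Two observations will be used repeatedly. First, outside Type~I the group $\Lambda(G)[2]$ has exponent at most $2$, and $\chi(H)$ is the odd part of $\Lambda(G)$. Second, for $H=\Gamma_d(m,n,r)$,
\begin{equation}\label{eq:recover}
p\mid m\iff p\in\PP\text{ and }\chi_p(H)\neq1,
\qquad\text{and}\qquad \langle r\rangle\simeq\chi(H).
\end{equation}
The isomorphism is given by reduction modulo the primes dividing $m$, a map which is injective on the elements of $\Z_m^\times$ of order prime to $m$. In particular, $|H|$ and $\chi(H)$ determine $m$, $n$, $d$ and the subgroup $\langle r\rangle$.

\begin{lemma}\label{lem:supports}
Let $\ell$ be a prime.
\begin{enumerate}
\item For each $j\geq0$ and $J\subset\PP$, the groups $G_1$ and $G_2$ have equally many elements of order $\ell^j$ and support $J$.
\item If $\ell$ is odd, or if the groups are of Type~I, then $|\Lambda_1[\ell]|=|\Lambda_2[\ell]|$, and $|\chi_p(G_1)|_\ell=|\chi_p(G_2)|_\ell$ for all $p\in\PP$.
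\item If $\Lambda_1[2]$ has exponent at most $2$, then $\Lambda_1[2]=\Lambda_2[2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The support of an $\ell$-element never contains $\ell$. Let $J\subset\PP\smallsetminus\{\ell\}$. An element of order $\ell^j\prod_{p\in J}p$ is, in a unique way, the product of an element of order $\ell^j$ and a generator of $\prod_{p\in J}C_p$ commuting with it. Thus
\[
\nu_G\Big(\ell^j\prod_{p\in J}p\Big)=\#\{g\in G:\ord(g)=\ell^j,\ \chi_p(g)=1\ \forall\,p\in J\}\cdot\prod_{p\in J}(p-1).
\]
Now apply Lemma~\ref{lem:levels} and inclusion--exclusion.

(2) The Sylow $\ell$-subgroups are cyclic. So the $\ell$-part of $|\ker\chi|$, respectively $|\ker\chi_p|$, is the largest order of an $\ell$-element whose support is empty, respectively omits $p$. These orders agree for $G_1$ and $G_2$ by (1).

(3) The group $\Lambda_2[2]$ also has exponent at most $2$: this follows from (2) in Type~I and always holds in the other types. Hence, for a $2$-element $g$ of either group, $\chi(g)\in\{\pm1\}^{\PP}$ is determined by the support of $g$. The claim follows from (1).
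\end{proof}

By (2) and \eqref{eq:recover}, isospectral space forms of Type~I have the same $m$, $n$ and $d$, as was shown in \cite[Thm.~1.7]{CL}.

\begin{proposition}\label{prop:Lambda}
We have $G_1\simeq G_2$ if and only if $\Lambda_1=\Lambda_2$.
\end{proposition}

\begin{proof}
Only the sufficiency needs proof, so let $\Lambda_1=\Lambda_2$. Then $|H_1|=|H_2|$ and $\chi(H_1)=\chi(H_2)$. By \eqref{eq:recover}, the generators $A_i,B_i$ of $H_i$ can be chosen to satisfy the same relations. This settles Type~I. It also settles Type~III, because all elements of order $3$ in $\Aut(Q_8)\simeq\mathfrak S_4$ are conjugate.

In the remaining types, $K_i$ acts on $H_i$ through an elementary abelian $2$-group. It preserves $\langle A_i\rangle=[H_i,H_i]$. The complements of $\langle A_i\rangle$ in $H_i$ are all conjugate, so their number is odd and $K_i$ preserves one of them. We may thus assume that $\langle B_i\rangle$ is $K_i$-invariant. An element $y\in K_i$ then acts on the Sylow $p$-subgroup of $\langle A_i\rangle$ or $\langle B_i\rangle$ by $x\mapsto x^{\pm1}$, the sign being $\chi_p(y)$. It is therefore enough to find an isomorphism $\theta\colon K_1\to K_2$ with $\chi\circ\theta=\chi$.

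We know that $\chi(K_1)=\Lambda_1[2]=\Lambda_2[2]=\chi(K_2)$. In Types IV--VI any isomorphism will do, since $K_i/[K_i,K_i]$ has order at most $2$. In Type~II, let $x_1\in K_1$ generate a cyclic subgroup of index $2$. By Lemma~\ref{lem:supports}(1) and Sylow's theorem, there is $x_2\in K_2$ of the same order with $\chi(x_2)=\chi(x_1)$. Pick $y_i\in K_i\smallsetminus\langle x_i\rangle$. Both $\chi(y_1)$ and $\chi(y_2)$ generate $\chi(K_1)/\langle\chi(x_1)\rangle$, a group of order at most $2$. Replacing $y_2$ by $x_2y_2$ if necessary, we get $\chi(y_1)=\chi(y_2)$. Now define $\theta(x_1)=x_2$ and $\theta(y_1)=y_2$.
\end{proof}

\subsection{Strongly isospectral space forms}

If $c=1$, then $G_1\simeq G_2$ by Proposition~\ref{prop:Lambda}, so assume $c>1$. Let $G\subset\Ot(2N)$ act freely and let $g$ generate $C$. The eigenvalues of $g$ are the numbers $\xi_c^s$, where $s$ runs over a multiset $\Sigma$ of $2N$ elements of $\Z_c^\times$. Since $g$ is real and is conjugate to $g^u$ for all $u\in\Lambda(G)$, the multiset $\Sigma$ is invariant under $\pm\Lambda(G)$. In particular, $|{\pm\Lambda(G)}|$ divides $2N$.

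\begin{lemma}\label{lem:even}
Suppose that $-1\in\Lambda(G)$, or that $G$ is not of Type~I and $\Lambda(G)[2]$ is trivial. Then every element of $\Sigma$ has even multiplicity.
\end{lemma}

\begin{proof}
In the first case, choose a $2$-element $y$ with $\chi(y)=-1$. Then $C\langle y\rangle\simeq\Gamma_2(c,\ord(y),-1)$. By \eqref{eq:rep}, each irreducible summand of $\mathbb R^{2N}$ under this group contributes a block $k,k,-k,-k$ to $\Sigma$. In the second case, a subgroup $Q_8$ of $G$ commutes with $g$, so it acts on each complex eigenspace of $g$. Its involution is $-\Id$, so these eigenspaces are sums of two-dimensional representations.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem~\ref{thm:strong}]
Assume that $G_1$ and $G_2$ are almost conjugate, and that $N$ is divisible neither by $8$ nor by the square of an odd prime. We show that $\Lambda_1=\Lambda_2$.

The elements of order $c$ in $G_i$ are the generators of its subgroup $C$. We can thus choose these generators so that both groups give the same multiset $\Sigma$. Its stabilizer $\Omega=\{u\in\Z_c^\times:u\Sigma=\Sigma\}$ contains $\Lambda_1$, $\Lambda_2$ and $-1$. Since $\Omega$ acts freely on $\Z_c^\times$, its order divides $2N$.

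For an odd prime $\ell$, the group $\Omega[\ell]$ has order $1$ or $\ell$. Hence $\Lambda_1[\ell]=\Lambda_2[\ell]$ by Lemma~\ref{lem:supports}(2).

Suppose that $\Lambda_1[2]\neq\Lambda_2[2]$. By Lemma~\ref{lem:supports}, the groups are of Type~I, and $\Lambda_1[2]$, $\Lambda_2[2]$ are cyclic of the same order, which is at least $4$. This order divides $d$, hence $N$, so it equals $4$. Let $\lambda_1,\lambda_2$ be generators. As $|\Omega[2]|\leq8$, we have $\Omega[2]=\langle\lambda_1,\lambda_2\rangle\simeq\Z_4\times\Z_2$. The involutions of this group are
\[
\lambda_1^2=\lambda_2^2,\qquad\lambda_1\lambda_2,\qquad\lambda_1^{-1}\lambda_2,
\]
and one of them is $-1$. For each $p\in\PP$, the classes of $\lambda_1$ and $\lambda_2$ modulo $p$ have the same order by Lemma~\ref{lem:supports}(2). If that order were at most $2$, all three involutions would be congruent to $1$ modulo $p$, which is false for $-1$. So it is $4$ for every $p$, and $\lambda_1^2=-1$.

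By Lemma~\ref{lem:even}, $\Sigma$ is then twice an $\Omega$-invariant multiset of size $N$. Thus $|\Omega|$ divides $N$, and $8\mid N$, a contradiction. We conclude that $\Lambda_1=\Lambda_2$, and Proposition~\ref{prop:Lambda} gives $G_1\simeq G_2$.
\end{proof}

\subsection{Lens spaces whose parameters form a group}

The next proposition lets us dispense with strong isospectrality in some cases. Its proof uses the non-vanishing of Dirichlet $L$-functions at $1$, in the manner of Franz's independence lemma for cyclotomic numbers \cite{Franz}.

\begin{proposition}\label{prop:lens}
For $i=1,2$, let $\Omega_i\subset\Z_e^\times$ be a subgroup containing $-1$. Let $g_i\in\Ot(2N)$ have as eigenvalues the numbers $\xi_e^h$, $h\in\Omega_i$, all with the same multiplicity $\mu_i$. If $S^{2N-1}/\langle g_1\rangle$ and $S^{2N-1}/\langle g_2\rangle$ are isospectral, then $\Omega_1=\Omega_2$.
\end{proposition}

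\begin{proof}
We use induction on $e$, the cases $e\leq2$ being trivial. If $e'$ is a proper divisor of $e$, the matrices $g_i^{e/e'}$ satisfy the same hypotheses by Lemma~\ref{lem:levels}. So $\Omega_1$ and $\Omega_2$ have the same image in $\Z_{e'}^\times$.

Write $\xi=\xi_e$. We have
\[
F^{(e)}_{\langle g_i\rangle}(z)=\sum_{a\in\Z_e^\times}\ \prod_{h\in\Omega_i}(z-\xi^{ah})^{-\mu_i}.
\]
The summands with a pole at $\xi^a$ are those indexed by $a\Omega_i$, and they are all equal. This pole therefore has order $\mu_i$ and leading coefficient $|\Omega_i|\prod_{h\neq1}(\xi^a-\xi^{ah})^{-\mu_i}$. By Lemma~\ref{lem:levels} we get $\mu_1=\mu_2$, and hence $|\Omega_1|=|\Omega_2|$.

Let $\phi\colon\Z_e\to\Z$ be the indicator function of $\Omega_1$ minus that of $\Omega_2$. It is even and $\phi(1)=0$. Comparing the absolute values of the leading coefficients gives
\begin{equation}\label{eq:logs}
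\sum_{b\in\Z_e\smallsetminus\{0\}}\phi(1+b)\log|1-\xi^{ab}|=0\qquad\text{for all }a\in\Z_e^\times.
\end{equation}
For $j\in\Z$, put
\[
u(j)=\sum_{b\in\Z_e}\phi(1+b)\cos\frac{2\pi jb}{e}=\operatorname{Re}\Big(\xi^{-j}\sum_{h\in\Z_e}\phi(h)\xi^{jh}\Big).
\]
If $\gcd(j,e)>1$, then $\xi^{jh}$ depends only on the class of $h$ modulo a proper divisor of $e$. The groups $\Omega_1,\Omega_2$ have the same order and the same image modulo that divisor, so $u(j)=0$. Consequently $u=\sum_\psi u_\psi\psi$ is a linear combination of the Dirichlet characters modulo $e$. The principal character does not occur, because $\sum_{j\bmod e}u(j)=e\phi(1)=0$.

Using $-\log|1-\exp(\mathrm i t)|=\sum_{j\geq1}\cos(jt)/j$ for $t\notin2\pi\Z$, we rewrite \eqref{eq:logs} as
\[
0=\sum_{j\geq1}\frac{u(aj)}j=\sum_\psi u_\psi\,L(1,\psi)\,\psi(a)\qquad\text{for all }a\in\Z_e^\times.
\]
The characters are linearly independent, and $L(1,\psi)\neq0$ for every non-principal $\psi$. Hence $u=0$.

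This means that the function $b\mapsto\phi(1+b)$ is odd. As $\phi$ is even, we obtain $\phi(b+1)=-\phi(b-1)$ for all $b$. Starting from $\phi(1)=0$, we see that $\phi$ vanishes at every odd positive integer. Each class in $\Z_e^\times$ contains such an integer, so $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
Assume (3). Then $M_2$ is irreducible, since it has the same $d$ and the same dimension as $M_1$. Irreducible space forms with the same Type~I group are strongly isospectral \cite{Ikeda83,Gilkey}. Together with Theorem~\ref{thm:CL} for $k=1$, this gives (2), and (2) implies (1).

Assume (1). We have seen that $G_i\simeq\Gamma_d(m,n,r_i)$ with common $m,n,d$, and here $d=N$. Let $e=mn/d$, and let $Z_i\subset G_i$ be the cyclic subgroup \eqref{eq:Z}. The lens spaces $S^{2N-1}/Z_i$ are isospectral by Lemma~\ref{lem:levels}. By \eqref{eq:rep}, a suitable generator of $Z_i$ is as in Proposition~\ref{prop:lens}, with
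\[
\Omega_i=\pm\big(\langle r_i\rangle\times\{1\}\big)\subset\Z_m^\times\times\Z_{n/d}^\times=\Z_e^\times.
\]
Hence $\Omega_1=\Omega_2$. If $n/d>2$, intersecting with $\Z_m^\times\times\{1\}$ gives $\langle r_1\rangle=\langle r_2\rangle$, so $G_1\simeq G_2$.

Otherwise $n/d=2$, the number $d$ is a power of $2$, and $\pm\langle r_1\rangle=\pm\langle r_2\rangle$. Suppose that $\langle r_1\rangle\neq\langle r_2\rangle$. Then $r_2=-r_1^a$ for some $a$. Also $d\geq4$, since $d=2$ forces $r_1=r_2=-1$. The exponent $a$ is odd, for otherwise $r_2^{d/2}=1$. So we may replace $r_1$ by $r_1^{-a}$, after which $r_1r_2=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $N=4$, or $N=2p$ with $p$ an odd prime. Suppose that $G_1\not\simeq G_2$, so that $\Lambda_1\neq\Lambda_2$.

Assume first that the groups are of Type~I, so $d=|\Lambda_i|$ divides $N$. Lemma~\ref{lem:supports} excludes $d\leq2$. If $d=N$, the manifolds are strongly isospectral by Theorem~\ref{thm:irreducible}, contrary to the necessity in Theorem~\ref{thm:strong}. The only case left is $N=2p$ and $d=p$.

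Now assume that the groups are of another type. Then $\Lambda_1[2]=\Lambda_2[2]$ by Lemma~\ref{lem:supports}(3). So the odd parts of $\Lambda_1$ and $\Lambda_2$ are different, though of the same order. As $|{\pm\Lambda_i}|$ divides $2N$, we have $N=2p$ and $|{\pm\Lambda_i}|\in\{2p,4p\}$.

If $|{\pm\Lambda_i}|=4p$, the multiset $\Sigma$ of $G_i$ is a single coset of $\pm\Lambda_i$. If $|{\pm\Lambda_i}|=2p$, then $\Lambda_i[2]\subset\{\pm1\}$, and Lemma~\ref{lem:even} shows that $\Sigma$ is one coset taken twice. In both cases we can change the generator of $C$ so that the coset is $\pm\Lambda_i$ itself. Lemma~\ref{lem:levels} and Proposition~\ref{prop:lens}, with $e=c$, give $\pm\Lambda_1=\pm\Lambda_2$. The odd parts of $\Lambda_1$ and $\Lambda_2$ then coincide, a contradiction.
\end{proof}

\section{Counterexamples}\label{sec:examples}

\subsection{The groups and their representations}

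Fix an odd prime $p$ and two distinct primes $\ell,q\equiv1\pmod p$. Choose $\alpha\in\Z_\ell^\times$ and $\beta\in\Z_q^\times$ of order $p$. Set $m=\ell q$ and identify $\Z_m$ with $\Z_\ell\times\Z_q$. For $1\leq a\leq p-1$, let
\[
r_a=(\alpha,\beta^a),\qquad R_a=\langle r_a\rangle\subset\Z_m^\times,\qquad\Gamma^{(a)}=\Gamma_p(m,p^2,r_a).
\]
These groups are fixed point free. The subgroups $R_a$ are distinct, so the invariants $\Lambda(\Gamma^{(a)})$ are distinct, and the $\Gamma^{(a)}$ are pairwise non-isomorphic.

Let $S$ be an $R_a$-invariant multiset of $N$ elements of $\Z_m^\times$. Decompose it into cosets $s_1R_a,\dots,s_{N/p}R_a$, and put
\[
\rho=\rho_{s_1,1}\oplus\dots\oplus\rho_{s_{N/p},1},\qquad M_a(S)=S^{2N-1}/\rho(\Gamma^{(a)}).
\]
Every element of $\Gamma^{(a)}$ is uniquely of the form $A^iB^j$ with $i\in\Z_m$ and $j\in\Z_{p^2}$. By \eqref{eq:rep}, $\det(\Id-z\rho(A^iB^{pj}))$ equals
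\begin{equation}\label{eq:inside}
D_S(i,j):=\prod_{s\in S}(1-z\xi_m^{is}\xi_p^{j})(1-z\xi_m^{-is}\xi_p^{-j}).
\end{equation}
If $p\nmid j$, then $\pi_{s,1}(A^iB^j)$ is a monomial matrix whose permutation is a $p$-cycle. The product of its non-zero entries is $\xi_p^j$, because $1+r_a+\dots+r_a^{p-1}=0$ in $\Z_m$. Hence
\begin{equation}\label{eq:outside}
\det(\Id-z\rho(A^iB^j))=\big((1-z^p\xi_p^j)(1-z^p\xi_p^{-j})\big)^{N/p}\qquad(p\nmid j),
\end{equation}
which depends neither on $a$ nor on the elements of $S$.

\subsection{Strongly isospectral construction}

\begin{theorem}\label{thm:constr1}
Let $k\geq1$, and let $S$ consist of $k$ copies of $\langle\alpha\rangle\times\langle\beta\rangle$. Then the space forms $M_1(S),\dots,M_{p-1}(S)$, of dimension $2kp^2-1$, are mutually strongly isospectral.
\end{theorem}

\begin{proof}
The multiset $S$ is invariant under every $R_a$. By \eqref{eq:inside} and \eqref{eq:outside}, the characteristic polynomial of $\rho(A^iB^j)$ does not depend on $a$. Now apply Theorem~\ref{thm:Pesce}.
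\end{proof}

This covers every $N$ divisible by the square of an odd prime, and Theorem~\ref{thm:CL} covers every $N$ divisible by $8$. The proof of Theorem~\ref{thm:strong} is complete.

\begin{example}
For $(p,\ell,q,\alpha,\beta,k)=(3,7,13,2,3,1)$ we get the strongly isospectral pair
\begin{gather*}
S^{17}/(\rho_{1,1}\oplus\rho_{9,1}\oplus\rho_{81,1})\big(\Gamma_3(91,9,16)\big),\\
S^{17}/(\rho_{1,1}\oplus\rho_{16,1}\oplus\rho_{74,1})\big(\Gamma_3(91,9,9)\big).
\end{gather*}
The fundamental groups have order $819$. The smallest groups found in \cite{CL} have order $1360$.
\end{example}

\subsection{Isospectral construction}

Ikeda \cite{Ikeda-lens} obtained isospectral lens spaces by deleting a few parameters from a full system of units. The same device, with repeated parameters, is used in \cite{Colantonio}; see also \cite[Thm.~4.6]{LL}. We apply it inside the proper subgroup
\[
W=\langle\alpha\rangle\times\Z_q^\times\subset\Z_m^\times,
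\]
and we delete the group $R_a$ itself. What is left is still $R_a$-invariant, so it defines a representation of $\Gamma^{(a)}$.

\begin{theorem}\label{thm:constr2}
Let $1\leq t\leq k$, and suppose that
\begin{equation}\label{eq:qlarge}
q>\Big(\frac{p^2t^2}{p-1}\Big)^{(p-1)/2}.
\end{equation}
Let $S_a$ be obtained from $k$ copies of $W$ by deleting $t$ copies of $R_a$. Then the space forms $M_a(S_a)$, for $1\leq a\leq p-1$, have dimension $2N-1$ with
\[
N=p\,\big(k(q-1)-t\big).
\]
They are mutually isospectral, and no two of them are strongly isospectral.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the set of polynomials $f=f_0+f_1x+\dots+f_{p-1}x^{p-1}$ with integer coefficients $|f_h|\leq t$. We first claim that, for each $f\in\mathcal F$,
\begin{equation}\label{eq:orbit}
\text{the orbit $W\!f(r_a)\subset\Z_m$ does not depend on $a$.}
\end{equation}
Since $f(r_a)=(f(\alpha),f(\beta^a))$ and $W$ contains $\{1\}\times\Z_q^\times$, we must show that the vanishing of $f(\beta^a)$ in $\Z_q$ does not depend on $a$.

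If all the $f_h$ are equal, then $f(\beta^a)=0$ for every $a$. Otherwise $f(\xi_p)\neq0$. By Parseval's identity, $\sum_{j=1}^{p-1}|f(\xi_p^j)|^2\leq p\sum_hf_h^2\leq p^2t^2$. The inequality between arithmetic and geometric means, with \eqref{eq:qlarge}, gives
\[
0<\prod_{j=1}^{p-1}|f(\xi_p^j)|\leq\Big(\frac{p^2t^2}{p-1}\Big)^{(p-1)/2}<q.
\]
So the norm of $f(\xi_p)$ is not divisible by $q$. Thus $f(\xi_p)$ is not in the kernel of the ring homomorphism $\Z[\xi_p]\to\Z_q$ sending $\xi_p$ to $\beta^a$. Hence $f(\beta^a)\neq0$ for every $a$, and \eqref{eq:orbit} is proved.

In view of \eqref{eq:F}, \eqref{eq:inside} and \eqref{eq:outside}, isospectrality will follow if $\sum_{i\in\Z_m}D_{S_a}(i,j)^{-1}$ is independent of $a$ for each $j$. We have $D_{S_a}=D_W^k/D_{R_a}^t$, and $D_W(wi,j)=D_W(i,j)$ for $w\in W$. Averaging over $W$,
\begin{equation}\label{eq:average}
\sum_{i\in\Z_m}\frac1{D_{S_a}(i,j)}=\frac1{|W|}\sum_{i\in\Z_m}\frac{1}{D_W(i,j)^k}\sum_{w\in W}D_{R_a}(wi,j)^t.
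\end{equation}
Define polynomials $c_f(z)$ by the following identity in the indeterminates $y_h$:
\[
\prod_{h=0}^{p-1}(1-zy_h)^t(1-zy_h^{-1})^t=\sum_{f\in\mathcal F}c_f(z)\,y_0^{f_0}\cdots y_{p-1}^{f_{p-1}}.
\]
Substituting $y_h=\xi_m^{wir_a^h}\xi_p^j$ and summing over $w$, we obtain
\[
\sum_{w\in W}D_{R_a}(wi,j)^t=\sum_{f\in\mathcal F}c_f(z)\,\xi_p^{jf(1)}\sum_{w\in W}\xi_m^{iwf(r_a)}.
\]
The last sum is independent of $a$ by \eqref{eq:orbit}. Hence so is \eqref{eq:average}, and the manifolds are isospectral.

Finally, suppose that $M_a(S_a)$ and $M_b(S_b)$ are strongly isospectral. The elements of order $m$ are the generators of $\langle A\rangle$. By Theorem~\ref{thm:Pesce}, some $u\in\Z_m^\times$ carries the multiset $S_a\cup(-S_a)$ to $S_b\cup(-S_b)$. Since $-1\notin W$, the former has multiplicity $k-t$ on $\pm R_a$, multiplicity $k$ on the rest of $\pm W$, and no other elements. Therefore $u\in\pm W$ and $u(\pm R_a)=\pm R_b$. This forces $\pm R_a=\pm R_b$, that is, $a=b$.
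\end{proof}

\begin{example}\label{ex:29}
Condition \eqref{eq:qlarge} holds for $p=3$, $q=7$, $t=1$. So the fundamental group is not audible whenever $N\equiv15\pmod{18}$. For $N=15$ and $\ell=13$ we get isospectral $29$-manifolds with non-isomorphic fundamental groups of order $819$. By Theorem~\ref{thm:strong}, there is no strongly isospectral example in this dimension.
\end{example}

\subsection{Counting the dimensions}

For each fixed $p$, Theorem~\ref{thm:constr2} turns out to reach almost every multiple of $p$. We prove this by a second moment estimate, uniformly for small $p$.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $X$ be large, and set
\[
y=(\log X)^{1/2},\qquad U=X^{1/4},\qquad T=\lfloor(\log X)^5\rfloor.
\]
Fix a prime $p$ with $\kappa<p\leq y$; until the last paragraph, implied constants are absolute. Let $\mathcal Q$ be the set of primes $q\equiv1\pmod p$ with $U<q\leq2U$. The Siegel--Walfisz theorem \cite[Ch.~22]{Davenport} gives $|\mathcal Q|\gg U/(p\log X)$. Moreover $(pT)^p\leq\exp(6y\log\log X)<U$, so \eqref{eq:qlarge} holds for all $q\in\mathcal Q$ and $t\leq T$.

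For $1\leq s\leq Y:=\lfloor X/p\rfloor$, let $w(s)$ be the number of pairs $(q,t)$ with $q\in\mathcal Q$, $1\leq t\leq T$ and $(q-1)\mid(s+t)$. Suppose that $w(s)>0$ and $s\geq2UT$. For such a pair, the integer $k=(s+t)/(q-1)$ is at least $T\geq t$, so Theorem~\ref{thm:constr2} applies with $N=ps$. It yields $p-1\geq\kappa$ manifolds for each admissible prime $\ell$, and there are infinitely many of these primes.

It remains to count the zeros of $w$. We have
\[
\sum_{s\leq Y}w(s)=Y\mu+O(TU),\qquad\text{where}\quad\mu=\sum_{q\in\mathcal Q}\frac T{q-1},\qquad\frac{T}{p\log X}\ll\mu\ll T.
\]
Let $q,q'\in\mathcal Q$ and $\delta=\gcd(q-1,q'-1)$. The congruences $s\equiv-t\pmod{q-1}$ and $s\equiv-t'\pmod{q'-1}$ are compatible for at most $T(T/\delta+1)$ pairs $(t,t')$. For each of these, they have $Y\delta/((q-1)(q'-1))+O(1)$ solutions $s\leq Y$. Hence
\[
\sum_{s\leq Y}w(s)^2\leq Y\mu^2+YT\sum_{q,q'\in\mathcal Q}\frac{\gcd(q-1,q'-1)}{(q-1)(q'-1)}+O(T^2U^2).
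\]
The double sum is $O(\log X)$, because
\[
\sum_{1\leq v,v'\leq2U}\gcd(v,v')\leq\sum_{\delta\leq2U}\delta\,(2U/\delta)^2\ll U^2\log X.
\]
Since $T^2U^2\leq Y$, we obtain $\sum_{s\leq Y}(w(s)-\mu)^2\ll YT\log X$. Therefore
\[
\#\{s\leq Y:w(s)=0\}\ll\frac{YT\log X}{\mu^2}\ll\frac{Xp}{(\log X)^2}.
\]
We sum over $p\leq y$ and discard the values $s<2UT$. It follows that the conclusion of the theorem holds for all but $O(X/\log X)$ of the integers $N\leq X$ having a prime factor in $(\kappa,y]$.

By inclusion--exclusion and Mertens' theorem, the number of $N\leq X$ with no such prime factor is at most
\[
X\prod_{\kappa<p\leq y}\Big(1-\frac1p\Big)+2^y\ll_\kappa\frac X{\log\log X}.\qedhere
\]
\end{proof}

\section{Open questions}\label{sec:open}

The table records, for $2\leq N\leq15$, whether there are isospectral spherical space forms of dimension $2N-1$ with non-isomorphic fundamental groups.

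\medskip
\begin{center}
\begin{tabular}{lll}
dimension & examples & reference\\ \hline
$3,5,9,13,21,25$ & none & \cite{IkedaI,IkedaII}\\
$7$ & none & Theorem~\ref{thm:small}\\
$15$ & yes, strongly isospectral & \cite{CL}\\
$17$ & yes, strongly isospectral & Theorem~\ref{thm:constr1}\\
$29$ & yes, never strongly isospectral & Example~\ref{ex:29}\\
$11,19,23,27$ & open, never strongly isospectral & Theorem~\ref{thm:strong}
\end{tabular}
\end{center}
\medskip

\begin{question}
Is the fundamental group audible in dimension $11$, and more generally in dimension $4p-1$ for every odd prime $p$?
\end{question}

By Theorem~\ref{thm:small}, a counterexample would consist of two groups $\Gamma_p(m,n,r_i)$, each acting through a sum of two irreducible representations. In general, the leading coefficients used in Proposition~\ref{prop:lens} then become sums of two cyclotomic products, and taking logarithms no longer gives linear equations.

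\begin{question}
Are there infinitely many composite $N$ for which the fundamental group is audible in dimension $2N-1$?
\end{question}

The number of $N\leq X$ for which it is audible lies between constant multiples of $X/\log X$ and $X/\log\log X$, by Ikeda's theorem and Theorem~\ref{thm:density}. Because of \eqref{eq:qlarge}, Theorem~\ref{thm:constr2} says nothing when $N$ is a product of two large primes of comparable size.

\end{document}
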